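\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\def\t{\mathbf{t}}
\def\x{\mathbf{x}}
\def\M{\overline{\mathcal{M}}}
\def\K{\mathcal{K}}
\def\F{\mathcal{F}}
\def\O{\mathcal{O}}
\def\S{\mathcal{S}}
\newcommand{\cor}[1]{\left\langle\!\left\langle #1\right\rangle\!\right\rangle}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Res}{Res}

\newtheorem{thm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[A telescoping proof of the AD correspondence]{A telescoping proof of the Ancestor-Descendant correspondence in permutation equivariant quantum K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tang's Ancestor-Descendant correspondence, for all genera, targets and permutable inputs.
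Ordering the rational tails at a marked point by size turns the comparison of cotangent lines into a telescoping sum.
On two-pointed rational curves, the same sum shows that the $S$-operator is symplectic and computes its quantization.
Neither the WDVV equation nor inclusion-exclusion is needed.
We correct two constants in the statement, and deduce the $g=0$ reconstruction theorem and the Lagrangian cone theorem.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The results of Tang's paper \cite{Tang} rest on its Theorem 1, the permutation equivariant Ancestor-Descendant correspondence.
Our purpose is to simplify the proof of that theorem.

In cohomology the correspondence goes back to Kontsevich and Manin \cite{KM}.
K-theoretic versions are due to Tonita and Tseng \cite[Appendix B]{TT} and to Givental \cite{perm7}, whose argument Tang extended to permuted descendants.
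The proofs in \cite{perm7,Tang} rewrite descendants in terms of ancestors.
The divisor on which the two cotangent lines differ crosses itself.
So these proofs expand its structure sheaf by the inclusion-exclusion formula of \cite{WDVV}, sum chains of rational curves into the inverse of the quantum metric, and run two recursions, for positive and for negative exponents.
A second geometric argument, the WDVV equation, then shows that the resulting operator $S$ is symplectic and identifies its quantization.

We go the other way and rewrite ancestors in terms of descendants.
The rational tails at a marked point are nested, and removing them in order of size gives a telescoping sum.
Each term cuts only one node per marked point, and the sum is $S^{-1}$ in closed form.
The computation also applies to rational curves with two distinguished points, where it replaces the WDVV equation.
The complete proof is in Sections 1 and 2.

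The ingredients are known.
The divisor relations are those of \cite{KM} and, for two points, of Lee and Pandharipande \cite{LP}.
The trace calculus is from \cite{perm9}, and the treatment of unstable terms follows \cite{perm7}.
Ordering the components of a divisor is a standard device; see for instance \cite[\S5]{HK}.
Related pushforward formulas for forgetting markings were recently proved in \cite{ACHL}, by separating core and tails and also by wall-crossing.
Our contribution is the use of the sum \eqref{telescope} for both halves of the proof.

\subsection{The invariants}

Let $X$ be a compact K\"ahler manifold.
We use the conventions of \cite{perm9}.
The ground ring $\Lambda$ is a complete local $\lambda$-algebra over $\mathbb{Q}$, whose maximal ideal $\Lambda_+$ contains the Novikov monomials $Q^d$, $d\neq0$.
The Adams operations satisfy $\Psi^rQ^d=Q^{rd}$, $\Psi^r\Lambda_+\subseteq\Lambda_+^r$ and $\Psi^r\hbar=\hbar^r$.
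The words ``Laurent polynomial'' and ``rational function'' are meant modulo each power of $\Lambda_+$.
Put $K=K^0(X)\otimes\Lambda$ and $\K_+=K[q^{\pm}]$.
Let $\phi_\alpha,\phi^\alpha$ be bases of $K^0(X)\otimes\mathbb{Q}$ dual under $(\phi,\psi)=\chi(X,\phi\otimes\psi)$.

For a permutation $h$ of the markings and an $h$-equivariant class $V$ on a moduli space $M$ of stable maps, write
\[\chi_h(M;V)=\str_hH^*(M;\O^{vir}\otimes V).\]
An input $\phi q^a$ on an $r$-cycle $c$ of $h$ stands for $\bigotimes_{i\in c}ev_i^*\phi\otimes L_i^a$.
Supertraces are extended additively and $\Psi^r$-linearly to inputs in $\K_+$.
A cycle type $\ell$ has $\ell_r$ cycles of length $r$, and $k_r$ denotes $k$ cycles of length $r$.
Put $|\ell|=\sum r\ell_r$ and $z_\ell=\prod r^{\ell_r}\ell_r!$.

The variables are sequences $\tau=(\tau_r)$ in $K$ and $\t=(\t_r)$, $\bar\t=(\bar\t_r)$ in $\K_+$, all vanishing modulo $\Lambda_+$.
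The operator $R_k$ replaces the index $r$ by $kr$ in all variables.
For inputs $u_1,u_2,\dots$ on the cycles of $\ell$, set
\[\cor{u_1,u_2,\dots}_{g,\ell}=\sum_{m,d}\frac{Q^d}{z_m}\,\chi_h\big(\M_{g,|\ell|+|m|}(X,d);\,u_1,u_2,\dots,\tau,\dots,\tau\big).\]
Here $h$ has type $\ell+m$, and each $r$-cycle of $m$ carries $\tau_r$.
We call the markings of $\ell$ \emph{distinguished} and those of $m$ \emph{auxiliary}.

The pair $(g,\ell)$ is \emph{stable} if $2g-2+|\ell|>0$.
In that case $\bar L_i$ denotes the cotangent line pulled back from $\M_{g,|\ell|}$, and $u(\bar L)$ means that an input uses $\bar L_i$ instead of $L_i$.
With $v=(1-q,1-q,\dots)$, the descendant and ancestor potentials are given by
\begin{align*}
\F_g(\t)&=\sum_{\ell,d}\frac{Q^d}{z_\ell}\,\chi_h\big(\M_{g,|\ell|}(X,d);\t,\dots,\t\big),\\
\bar\F_g(\bar\t)&=\sum_{\ell:\ (g,\ell)\text{ stable}}\frac1{z_\ell}\cor{\bar\t(\bar L),\dots,\bar\t(\bar L)}_{g,\ell},\\
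\mathcal{D}(\t+v)&=\exp\sum_{g\geq0,\,k>0}\frac{\Psi^k}kR_k\big(\hbar^{g-1}\F_g(\t)\big),\\
\mathcal{A}(\bar\t+v)&=\exp\sum_{g\geq0,\,k>0}\frac{\Psi^k}kR_k\big(\hbar^{g-1}\bar\F_g(\bar\t)\big).
\end{align*}
These normalizations agree with \cite{Tang}.

\subsection{Ancestor-Descendant correspondence}

Let $\K$ consist of the $K$-valued rational functions of $q$ whose poles lie at $0$, $\infty$ or roots of unity.
Let $\K_-$ consist of those that are regular at $0$ and vanish at $\infty$.
The splitting $\K=\K_+\oplus\K_-$, with projections $[\ ]_\pm$, is Lagrangian for
\[\Omega(f,g)=(\Res_0+\Res_\infty)\,(f(q),g(q^{-1}))\,\frac{dq}q.\]
On each moduli space, $L$ is annihilated by a polynomial whose zeros are roots of unity.
Hence a correlator with $1/(1-qL)$ on a $1$-cycle is a rational function, regular at $0$ and zero at $\infty$.

Define a metric $G$ and a matrix $S(q)$ by
\begin{align*}
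G(\phi,\psi)&=(\phi,\psi)+\cor{\phi,\psi}_{0,2_1},\\
G(S(q)\phi,\psi)&=(\phi,\psi)+\cor{\frac{\phi}{1-L/q},\psi}_{0,2_1}.
\end{align*}
Let $\bar\Omega$ be the form $\Omega$ with $G$ in place of $(\ ,\ )$.
We will see that $S:(\K,\Omega)\to(\K,\bar\Omega)$ is symplectic and preserves $\K_-$.
Put $S_k=R_kS$ and $\S=(S_1,S_2,\dots)$.
The quantization of such a map \cite[Proposition 5.3]{Givental01} is
\begin{equation}\label{quant}
(\hat\S^{-1}\mathcal{A})(\x)=\exp\left[\sum_k\frac{\Psi^k}k\,\frac{\Omega(S_k^{-1}[S_k\x_k]_+,\x_k)}{2\hbar}\right]\mathcal{A}([\S\x]_+).
\end{equation}
This formula is linear algebra; see Remark \ref{heis}.

\begin{thm}[cf.\ {\cite[Theorem 1]{Tang}}]\label{main}
We have $\mathcal{D}(\x)=e^{C}\,(\hat\S^{-1}\mathcal{A})(\x)$, where
\[C=\sum_k\frac{\Psi^k}kR_k\left(\cor{\ }_{1,0}+\frac{\cor{\x_2-\tau_2+q-1}_{0,1_2}-(\Psi^2\tau_2,1)}{2\hbar}\right).\]
\end{thm}

Two constants differ from the statement printed in \cite{Tang}.
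The factor $\frac12$ comes from $z_{1_2}=2$, and it does appear in the next-to-last display of the proof there.
The term $(\Psi^2\tau_2,1)$ is missing there.
It does not depend on $\x$, so it only rescales the quantum state, but the exact equality requires it (Remark \ref{constant}).

\subsection{Reconstruction in $g=0$}

\begin{thm}[{\cite[Theorem 2]{Tang}}]\label{recon}
The two functions of $\tau$
\[J_r=\sum_\alpha\phi^\alpha\cor{\frac{\phi_\alpha}{1-qL}}_{0,1_r},\qquad r=1,2,\]
determine $\F_0$, by a procedure that is finite modulo each power of $\Lambda_+$.
\end{thm}

We prove this in Section 3, and the Lagrangian cone theorem in the appendix.
We do not reprove the $g=1$ formula for the point \cite[Theorem 3]{Tang}.
Section 4 shows that, as printed, it needs further terms.

\section{Basic equations}

\subsection{Virtual structure sheaves and traces}

Like \cite{perm7,Tang}, we take the foundations from \cite{Lee}.
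That paper is written for projective $X$, and nothing else below uses projectivity.
We need two properties.
Both are functorial, and so compatible with renumbering the markings.
\begin{itemize}
\item[(V1)] The Gysin pull-back of $\O^{vir}$ to a boundary stratum, parametrizing curves with prescribed labelled nodes, is the exterior product of the virtual structure sheaves of the pieces, pulled back along one diagonal $\Delta\subset X\times X$ for each node \cite[\S\S2.4, 3.2, 3.3]{Lee}.
\item[(V2)] If $ft$ forgets a marking, then $ft^*\O^{vir}=\O^{vir}$ \cite[\S3.4]{Lee}.
\end{itemize}
As usual we write $\O_\Delta=\sum_\alpha\phi_\alpha\boxtimes\phi^\alpha$.
Odd K\"unneth components can be ignored, since they would only enter correlators with a single odd input.

Let $E$ be a bounded complex of $h^r$-equivariant bundles.
Write $\Pi E$ for the tensor product of its translates by $1,h,\dots,h^{r-1}$, which is $h$-equivariant.

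\begin{lemma}[{cf.\ \cite[\S1]{perm9}}]\label{trace}
\
\begin{enumerate}
\item For $h$-equivariant $V$, the number $\chi_h(M;V\cdot\Pi E)$ is an additive function of the K-class of $E$.
\item If $h$ cyclically permutes the factors of $H^{\otimes r}$, where $H$ is a graded vector space, then $\str_hH^{\otimes r}=\str_{h^r}H$.
\end{enumerate}
\end{lemma}

\begin{proof}
A filtration of $E$ induces one of $\Pi E$.
The associated graded object is a sum of tensor products, which $h$ permutes.
Only the summands fixed by $h$ contribute to the trace, and these are the $\Pi E'$ for the graded pieces $E'$ of $E$.
Shifting $E$ by one degree multiplies the supertrace by $(-1)^r$ and by the Koszul sign $(-1)^{r-1}$, hence by $-1$.
This proves (1).
For (2), split $H$ into eigenlines of $h^r$ and argue in the same way.
\end{proof}

\subsection{String and dilaton equations}

Only three special cases are needed.

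\begin{lemma}\label{dilaton}
Put $e=1-q+\tau_1$. For $\phi\in K$ and $u\in\K_+$,
\begin{align}
\cor{1,\phi L^{-1}}_{0,2_1}&=(\tau_1,\phi),\label{s}\\
\cor{e,u}_{0,2_1}&=\cor{u}_{0,1_1},\label{d1}\\
\cor{e}_{0,1_1}&=2\cor{\ }_{0,0}+(\Psi^2\tau_2,1).\label{d2}
\end{align}
\end{lemma}

\begin{proof}
Except on $\M_{0,3}(X,0)=X$, we may forget the first marking and use (V2).
The map $ft$ is a family of genus $0$ curves with sections $\sigma_i$, $i\geq2$.
We have $L_i=(ft^*L_i)(\sigma_i)$ and $L_1=\omega_{ft}(\sum\sigma_i)$.

Since $ft_*\O(-\sigma_2)=0$, only $\M_{0,3}(X,0)$ contributes to \eqref{s}.
Its contribution is $(\tau_1,\phi)$.

By the residue sequence, $ft_*(1-L_1)$ is $2$ minus the permutation representation on the sections.
Its trace is $2$ minus the number of sections fixed by $h$.
In \eqref{d1} we may replace $L_2$ by $ft^*L_2$, because $L_1$ is trivial on $\sigma_2$.
So inserting $1-L$ multiplies the term of auxiliary type $m$ by $1-m_1$ in \eqref{d1}, and by $2-m_1$ in \eqref{d2}.
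Inserting $\tau_1$ amounts to multiplying that term by $m_1$.

It remains to add the terms with $1-L_1$ on $\M_{0,3}(X,0)$.
They vanish unless $h$ exchanges the other two markings, which happens only in \eqref{d2}.
Then $h$ acts on $L_1$ by $-1$, and the term is $\frac12\cdot2\cdot(\Psi^2\tau_2,1)$.
\end{proof}

\section{Ancestor-Descendant correspondence}

\subsection{Statement of results}

Instead of $S$ we work with
\[T(q)\phi=\phi+\sum_\alpha\cor{\phi,\frac{\phi_\alpha}{1-qL}}_{0,2_1}\phi^\alpha,\qquad T_r=R_rT.\]
For $a\in\mathbb{Z}$, consider the Laurent polynomial
\[P_a(p,q)=\frac{q^a-p^{-a}}{1-pq}.\]
Since $q^a/(1-qL)=P_a(L,q)+L^{-a}/(1-qL)$, we have
\begin{align}
[T\phi q^a]_+&=\phi q^a+\sum_\alpha\cor{\phi,\phi_\alpha P_a(L,q)}_{0,2_1}\phi^\alpha,\label{plus}\\
[T\phi q^a]_-&=\sum_\alpha\cor{\phi,\frac{\phi_\alpha L^{-a}}{1-qL}}_{0,2_1}\phi^\alpha.\label{minus}
\end{align}

We treat two cases together.
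In both, $\bar L_i$ is the cotangent line at the image of marking $i$ under a contraction $C\to\bar C$ of the domain curve.
\begin{itemize}
\item[(a)] $(g,\ell)$ is stable. Then $\bar C$ is the stabilization of $C$ with its distinguished markings.
\item[(b)] $(g,\ell)=(0,2_1)$ and $i=1$. Then $\bar C\cong\mathbb{P}^1$ is the component containing the second marking $x_2$, and the contraction is given by the linear system $|\O(x_2)|$. Cotangent lines at two distinct points of $\mathbb{P}^1$ are canonically dual, so $\bar L_1=L_2^{-1}$.
\end{itemize}

\begin{prop}\label{key}
In cases (a) and (b), let $u\in\K_+$ be the input on the cycle $(1,\dots,r)$. Then
\[\cor{u(\bar L),\dots}_{g,\ell}=\cor{[T_ru]_+(L),\dots}_{g,\ell}.\]
The other inputs are the same on both sides. In case (a), each of them may use either $L$ or $\bar L$.
\end{prop}

Case (b) will give everything we need to know about $S$.

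\begin{prop}\label{sympl}
The map $S$ is symplectic, and $S^{-1}=T$.
The maps $u\mapsto[Tu]_+$ and $y\mapsto[Sy]_+$ on $\K_+$ are inverse to each other.
For $y,y'\in\K_+$,
\begin{equation}\label{W}
\Omega(T[Sy]_+,y')=\cor{y,y'}_{0,2_1}.
\end{equation}
\end{prop}

\subsection{Comparing the cotangent lines}

Fix one term of the correlator in Proposition \ref{key}, with moduli space $M$ and permutation $h$.
Let $\mathfrak{M}$ be the stack of prestable marked curves with an effective degree assigned to each component, subject to the stability condition for maps.
It is \'etale over the stack of prestable curves \cite[\S2]{Costello}.
So it is smooth, and near any curve the nodes define smooth transversal divisors.
The bundles $L_i$ and $\bar L_i$ are pulled back along $M\to\mathfrak{M}$.

For $i\leq r$, an \emph{$i$-tail} of $C$ is a genus $0$ subcurve, cut off by one node, whose only distinguished marking is $i$.
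Its \emph{size} is its degree against the K\"ahler class plus its number of auxiliary markings.

Two subcurves, each cut off by one node, are nested, or disjoint, or cover $C$.
Two tails cannot cover $C$: in case (a) this would force $g=0$ and $|\ell|\leq2$, and in case (b) both miss $x_2$.
So tails of different markings are disjoint, and the $i$-tails are nested.
By stability, the piece between two $i$-tails has positive degree or an auxiliary marking.
Hence \emph{distinct $i$-tails of a curve have distinct sizes}.

Let $w_1<\dots<w_N$ be the sizes that occur.
Let $D_{i,j}\subset\mathfrak{M}$ be the locus of curves with an $i$-tail of size $w_j$.
Each curve has at most one node for each pair $(i,j)$.
So the $D_{i,j}$ are \emph{smooth} divisors that meet transversally, and $hD_{i,j}=D_{h(i),j}$.
Put
\[A_{i,j}=\bar L_i\Big(\sum_{k>j}D_{i,k}\Big),\qquad0\leq j\leq N.\]

Let $Z_j\subset M$ be the preimage of $D_{1,j}\cap\dots\cap D_{r,j}$.
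Cutting off the $r$ tails of size $w_j$ writes $Z_j$ as a disjoint union of pieces
\begin{equation}\label{piece}
Y\times_{X^r}(Y_1\times\dots\times Y_r),
\end{equation}
one for each choice of the degrees $d_i$ and the sets $B_i$ of auxiliary markings on the tails.
Here $Y_i$ is the moduli space of stable maps for the $i$-th tail.
The space $Y$ is the one for the rest of the curve, on which the nodes take the place of the markings $1,\dots,r$.
Let $L_i'$ and $L_i''$ be the cotangent lines at the $i$-th node, on $Y$ and on $Y_i$ respectively.

\begin{lemma}\label{lines}
We have $A_{i,0}=L_i$ and $A_{i,N}=\bar L_i$.
On $Z_j$ we have $A_{i,j}=L_i'$ and $A_{i,j-1}=(L_i'')^{-1}$.
These isomorphisms are canonical, hence compatible with $h$.
\end{lemma}

\begin{proof}
The differential of $C\to\bar C$ is a map $\bar L_i\to L_i$ over $\mathfrak{M}$, invertible unless $C$ has an $i$-tail.
Near a general point of $D_{i,j}$, write the node as $xy=\epsilon$, with $x$ a coordinate on $\bar C$ and the marking at $y=1$.
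There $dx=-\epsilon\,dy$, so the map vanishes to first order.
Thus $A_{i,0}=L_i$, while $A_{i,N}=\bar L_i$ by definition.

Tails are contracted in $\bar C$, so on \eqref{piece} the bundle $\bar L_i$ is that of $Y$.
The $i$-tails of size greater than $w_j$ correspond, node for node, to the $i$-tails of the rest of the curve.
So the first assertion, applied to $Y$, gives $A_{i,j}=L_i'$.
The normal bundle of $D_{i,j}$ is $(L_i'L_i'')^{-1}$, and therefore $A_{i,j-1}=A_{i,j}(D_{i,j})=(L_i'')^{-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Both sides are additive and $\Psi^r$-linear in $u$, so let $u=\phi q^a$ with $\phi\in K^0(X)$.
Since $A_{1,j}/A_{1,j-1}=\O(-D_{1,j})$,
\begin{equation}\label{telescope}
\begin{split}
\bar L_1^a-L_1^a&=\sum_{j=1}^N\big(A_{1,j}^a-A_{1,j-1}^a\big)\\
&=\sum_{j=1}^NP_a\big(A_{1,j-1}^{-1},A_{1,j}\big)\big(1-\O(-D_{1,j})\big).
\end{split}
\end{equation}
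This is an identity of $h^r$-equivariant classes.
Multiply it by $ev_1^*\phi$ and apply the additive function $E\mapsto\chi_h(M;V\cdot\Pi E)$, where $V$ collects the other inputs.
The complex $\Pi[\O(-D_{1,j})\to\O]$ is the Koszul resolution of $D_{1,j}\cap\dots\cap D_{r,j}$, so multiplying by it restricts $\O^{vir}$ to $Z_j$.
Write $P_a=\sum c_{\mu\nu}p^\mu q^\nu$.
By Lemma \ref{lines}, replacing the input $\phi L^a$ by $\phi\bar L^a$ increases the supertrace by
\[\sum_{j,\mu,\nu}c_{\mu\nu}\,\chi_h\Big(Z_j;\,V\cdot\Pi\big(ev_1^*\phi\,(L_1'')^\mu(L_1')^\nu\big)\Big).\]

Only the $h$-invariant pieces \eqref{piece} contribute.
For these, all $d_i$ are equal and $B_i=h^{i-1}B_1$, so $h$ permutes the $Y_i$ cyclically.
The other distinguished inputs are pulled back from $Y$.
By (V1) we may pass to $Y\times Y_1\times\dots\times Y_r$ and insert $\Pi\O_\Delta$.
By Lemma \ref{trace}(1) we may replace this by $\sum_\alpha\Pi(\phi_\alpha\boxtimes\phi^\alpha)$.
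The K\"unneth formula and Lemma \ref{trace}(2) now give the contribution of the piece:
\[\sum_{\alpha,\mu,\nu}c_{\mu\nu}\;\chi_{h^r}(Y_1;\phi,\phi_\alpha L^\mu,\dots)\;\chi_h(Y;\phi^\alpha L^\nu,\dots).\]

It remains to sum with the weights $Q^d/z_m$.
Let $b$ be the cycle type of $h^r$ on $B_1$, and let $m'$ be the auxiliary type on $Y$.
To choose $B_1$ is to choose, for each $s$, a set of $b_s$ auxiliary $rs$-cycles of $h$, and one of the $r$ orbits of $h^r$ in each of them.
The number of choices is
\[\prod_s\binom{m_{rs}}{b_s}r^{b_s}=\frac{z_m}{z_b\,z_{m'}},\]
so the sum factors into a sum over $Y_1$ and a sum over $Y$.
In the first, the degree is weighted by $Q^{rd_1}=\Psi^rQ^{d_1}$.
An $s$-cycle of $h^r$ carries $\tau_{rs}$, whose scalars enter through $\Psi^{rs}=\Psi^r\Psi^s$.
Hence
\begin{multline*}
\cor{\phi\bar L^a,\dots}_{g,\ell}-\cor{\phi L^a,\dots}_{g,\ell}\\
=\sum_{\alpha,\mu,\nu}c_{\mu\nu}\,\Psi^r\big(R_r\cor{\phi,\phi_\alpha L^\mu}_{0,2_1}\big)\cor{\phi^\alpha L^\nu,\dots}_{g,\ell}.
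\end{multline*}
By $\Psi^r$-linearity and \eqref{plus}, this is the assertion.
\end{proof}

\subsection{The two-pointed case}

\begin{proof}[Proof of Proposition \ref{sympl}]
Let $u,y'\in\K_+$.
The residue theorem gives
\[(\Res_0+\Res_\infty)\,\frac{y'(q^{-1})}{1-qL}\,\frac{dq}q=y'(L).\]
Now use \eqref{minus}, the equality $\bar L_1=L_2^{-1}$, and case (b) of Proposition \ref{key}:
\begin{equation}\label{graph}
\Omega(Tu,y')=\cor{u(\bar L),y'}_{0,2_1}=\cor{[Tu]_+,y'}_{0,2_1}.
\end{equation}
The two-point correlator is symmetric and $\K_\pm$ are isotropic.
So for $u,u'\in\K_+$,
\[\Omega(Tu,Tu')=\Omega(Tu,[Tu']_+)-\Omega(Tu',[Tu]_+)=0.\]

The rational function $f(q)=(T(q)\phi,T(q^{-1})\psi)$ is regular at $0$ and $\infty$.
For $k>0$, its $k$-th Taylor coefficient at $0$ is $\Omega(T\phi q^{-k},T\psi)=0$.
So $f$ is constant.
Since $T(\infty)=1$, its value is $(T(0)\phi,\psi)=G(\phi,\psi)$.
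Thus $T:(\K,\bar\Omega)\to(\K,\Omega)$ is symplectic.

The definition of $S$ reads $G(S(q)\phi,\psi)=(\phi,T(q^{-1})\psi)$.
Therefore $G(ST\phi,\psi)=f=G(\phi,\psi)$, and $S=T^{-1}$.
Both matrices are regular at $0$ and $\infty$, so they preserve $\K_-$ and induce inverse maps on $\K/\K_-=\K_+$.
Finally, \eqref{W} is \eqref{graph} with $u=[Sy]_+$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Put $\x=\t+v$ and $\bar\t=[\S(\t-\tau)]_+$.
We have $P_0=0$ and $P_1=-p^{-1}$, so \eqref{plus} and \eqref{s} give $[T(1-q)]_+=1-q+\tau_1$.
Hence $[S_r(1-q+\tau_r)]_+=1-q$ for all $r$, and
\begin{equation}\label{shift}
[\S\x]_+=\bar\t+v.
\end{equation}

Expanding $\t=(\t-\tau)+\tau$ gives
\[\F_g(\t)=\sum_\ell\frac1{z_\ell}\cor{\t-\tau,\dots,\t-\tau}_{g,\ell}.\]
By Proposition \ref{sympl}, $\t_r-\tau_r=[T_r\bar\t_r]_+$.
So by Proposition \ref{key}, applied to one cycle at a time, the stable terms add up to $\bar\F_g(\bar\t)$.

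Put $y=\t_1-\tau_1$, so that $\x_1=y+e$.
The unstable terms are $\cor{\ }_{1,0}$, $\frac12\cor{\t_2-\tau_2}_{0,1_2}$, and
\[\cor{\ }_{0,0}+\cor{y}_{0,1_1}+\tfrac12\cor{y,y}_{0,2_1}=\tfrac12\cor{\x_1,\x_1}_{0,2_1}-\tfrac12(\Psi^2\tau_2,1),\]
where the equality follows from \eqref{d1} and \eqref{d2}.
Altogether,
\begin{equation}\label{genus}
\begin{split}
\F_g(\t)={}&\bar\F_g(\bar\t)+\delta_{g,1}\cor{\ }_{1,0}\\
&+\frac{\delta_{g,0}}2\Big(\cor{\x_1,\x_1}_{0,2_1}+\cor{\t_2-\tau_2}_{0,1_2}-(\Psi^2\tau_2,1)\Big).
\end{split}
\end{equation}
Multiply by $\hbar^{g-1}$, apply $\frac{\Psi^k}kR_k$, sum over $g$ and $k$, and exponentiate.
By \eqref{shift} and \eqref{W}, the terms $\bar\F_g$ and $\cor{\x_1,\x_1}_{0,2_1}$ give the right side of \eqref{quant}.
The remaining terms give $e^C$. \qed

\begin{remark}\label{heis}
Formula \eqref{quant} can be checked directly, one level at a time.
Quantize $f\in\K$ as $\hat f=\hbar\,\partial_{[f]_+}-\Omega(f,x)$, and likewise for $\bar\Omega$.
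As $S$ is symplectic and preserves $\K_-$, the form $W(y,x)=\Omega(S^{-1}[Sy]_+,x)$ on $\K_+$ is symmetric, and
\[W([f]_+,x)-\Omega(f,x)=-\bar\Omega(Sf,[Sx]_+).\]
This says that $\mathcal{A}\mapsto e^{W(x,x)/2\hbar}\mathcal{A}([Sx]_+)$ intertwines $\widehat{Sf}$ with $\hat f$.
That property determines $\hat S^{-1}$ up to a scalar, and the convention of \cite{Givental01,Tang} takes the scalar to be $1$.
\end{remark}

\begin{remark}\label{constant}
The last term of \eqref{d2} occurs in \cite[Proposition 2]{perm7}, but is left out of \cite[Lemma 2.3]{Tang}.
To see that Theorem \ref{main} needs it, take $X=pt$ and $\t=\tau=(0,\tau_2,0,\dots)$.
Without it, \eqref{genus} would read $\F_0(\tau)=\frac12\cor{1-L,1-L}_{0,2_1}$.
The left side has no term linear in $\Psi^2\tau_2$.
The right side begins with $\frac12\Psi^2\tau_2$, because $\chi_{(34)}(\M_{0,4};(1-L_1)(1-L_2))=2$.
\end{remark}

\section{Reconstruction of $g=0$ invariants}

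We follow the strategy of \cite[\S3]{Tang}, which is to choose $\tau$ so that the ancestor term in \eqref{genus} vanishes.

\subsection{Vanishing of ancestors}

\begin{lemma}\label{vanish}
A genus $0$ ancestor correlator is zero if its inputs vanish at $q=1$, with at most two exceptions, these being on $1$-cycles.
\end{lemma}

\begin{proof}
Push forward to the manifold $\M_{0,n}$, $n=|\ell|$.
By additivity, each non-exceptional cycle $c$ gives a factor $1-\bigotimes_{i\in c}L_i$.
The holomorphic Lefschetz formula \cite{AS} writes the supertrace on a class $V$ as
\[\sum_F\int_F\frac{ch_h(V)\,td(F)}{ch_h(\lambda_{-1}N_F^*)},\]
where $F$ runs over the components of the fixed locus of $h$.

Let $C$ be a general curve in $F$.
Call an $h$-orbit of special points on its normalization \emph{neutral} if the stabilizer of a point acts trivially on the tangent line there.
For a neutral cycle $c$, the class $ch_h(1-\bigotimes_{i\in c}L_i)$ has no term of degree $0$.
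So it suffices to find more than $\dim F$ neutral non-exceptional cycles.

The tangent space at $C$ to the stratum containing $C$ is $\bigoplus T_p\big/\bigoplus\mathfrak{sl}_2$, with one line for each special point and one $\mathfrak{sl}_2$ for each component.
Taking invariants,
\[\dim F=\#\{\text{neutral orbits}\}-\dim\big(\textstyle\bigoplus\mathfrak{sl}_2\big)^h.\]
Let $k$ be the number of orbits of components.
Their stabilizers are cyclic, so the last dimension is at least $k$.

The two branches of a node cannot both be neutral, since the orbit of that node could then be smoothed inside $F$.
So an orbit of nodes gives at most one neutral orbit, and it gives none if a power of $h$ exchanges the branches.
The dual graph is a tree, so there are $k-1$ orbits of nodes whose branches are not exchanged.
Hence at least $\dim F+1$ cycles of markings are neutral.

If an exceptional marking is neutral, then $h$ is the identity on its component.
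That component contributes $3$ to the last dimension, and at least $\dim F+3$ cycles are neutral.
\end{proof}

\subsection{The choice of $\tau$}

\begin{lemma}[{cf.\ \cite[\S3.3]{Tang}}]\label{tau}
For each $\t$ there is a unique $\tau$ with $\bar\t(1)=0$.
It is the limit of the iterates of $\Phi(\tau)=\tau+\bar\t(1)$, starting from $0$.
Its entry $\tau_r$ depends only on $\t_r,\t_{2r},\dots$.
\end{lemma}

\begin{proof}
We have $\Phi(\tau)_r=\t_r(1)+[(S_r-1)(\t_r-\tau_r)]_+(1)$.
Both factors in the bracket vanish modulo $\Lambda_+$.
So $\tau$ modulo $\Lambda_+^n$ determines $\Phi(\tau)$ modulo $\Lambda_+^{n+1}$, and $\Phi$ is a contraction.
The last assertion holds because $S_r$ involves only $\tau_r,\tau_{2r},\dots$.
\end{proof}

\subsection{Proof of Theorem \ref{recon}}

Differentiating with respect to $\tau_1$ in the direction $\phi$ gives $T\phi=\phi+\partial_\phi J_1$.
So $J_1$ determines $T$, $S=T^{-1}$, and the sequence $\tau$ of Lemma \ref{tau}.
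For this $\tau$, Lemma \ref{vanish} together with \eqref{genus} and \eqref{W} gives
\[2\F_0(\t)=\Omega(T[S\x_1]_+,\x_1)+\cor{\t_2-\tau_2}_{0,1_2}-(\Psi^2\tau_2,1).\]
The middle term is read off from the expansions of $J_2$ at $q=0$ and $q=\infty$.
To compute modulo $\Lambda_+^n$, we may set $\t_r=\tau_r=0$ for $r\geq n$, and $n$ iterations of $\Phi$ suffice. \qed

\section{On $g=1$ invariants of the point}

In genus $1$, formula \eqref{genus} reads $\F_1(\t)=\cor{\ }_{1,0}+\bar\F_1(\bar\t)$.
For $X=pt$ and $\bar\t(1)=0$, Theorem 3 of \cite{Tang} evaluates the last term as a logarithm plus residues attached to the orders $2,3,4,6$.
That evaluation is incomplete.

Take $\Lambda=\mathbb{Q}[[Q]]$, $\t_5=Q^5(q-1)$, and all other $\t_r=0$.
Then $\tau=0$, and the right side of the formula in \cite{Tang} has the same value as at $\t=0$.
On the other hand, the coefficient of $Q^{25}$ in $\F_1(\t)$ is one fifth of the trace of a $5$-cycle on the virtual $S_5$-module $H^*(\M_{1,5};\bigotimes_i(L_i-1))$.
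By the dilaton equation (\cite[\S4.5]{Lee}, \cite[Corollary 1.6]{ACHL}), this module has dimension
\[\chi\Big(\M_{1,1};\,(L-1)\prod_{n=1}^4(L+L^{-1}+n-2)\Big)=1.\]
Here we used that, for $-4\leq k\leq5$, the number $\chi(\M_{1,1};L^k)$ is $1$ if $k=0,4$ and $0$ otherwise.
The trace is therefore congruent to $1$ modulo $5$, and so is not zero.
We do not derive a corrected formula here.

\section*{Appendix. The Lagrangian cone}

Fix $\t_2,\t_3,\dots$, and let $\tau_2,\tau_3,\dots$ be given by Lemma \ref{tau}.
Identify $f\in\K_-$ with the covector $\Omega(f,\cdot)$ on $\K_+$.
Let $\mathcal{L}$ be the range of the big $\mathcal{J}$-function $\t_1\mapsto\x_1+d_{\t_1}\F_0$.
It is Lagrangian, being the graph of a differential.

\begin{thmA}[{\cite[Theorem 4]{Tang}}]
In the $\Lambda_+$-neighborhood of $1-q$ we have $\mathcal{L}=\bigcup_{\tau_1}(1-q)S^{-1}\K_+$.
The tangent space to $\mathcal{L}$ along $(1-q)S^{-1}\K_+$ is $S^{-1}\K_+$.
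Thus $\mathcal{L}$ is an overruled Lagrangian cone.
\end{thmA}

\begin{proof}
Choose $\tau_1$, and choose $u\in(1-q)\K_+$ congruent to $1-q$ modulo $\Lambda_+$.
Put $\x_1=[Tu]_+$.
Then $\bar\t(1)=0$ by \eqref{shift}, and by Lemma \ref{tau} every $\x_1$ arises in this way.

Keep $\tau$ fixed.
By Lemma \ref{vanish}, the first and second derivatives of $\bar\F_0$ in $\bar\t_1$ vanish at this point.
So by \eqref{genus}, $\mathcal{L}$ has the same point and the same tangent space over $\x_1$ as the graph of the differential of $\frac12\cor{\x_1,\x_1}_{0,2_1}$.
By \eqref{graph}, that graph is $T\K_+$, and its point over $\x_1$ is $Tu$.
\end{proof}

\end{document}
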